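\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\lne}{|\ln\e|}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} ({\it #2})}

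\begin{document}

\title[Geometrically induced permanent currents]
{Geometrically induced permanent currents in three-dimensional convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Casten--Holland and Matano, a convex domain cannot trap a phase transition. Jimbo and Sternberg proved the corresponding statement for superconductors in two dimensions: a convex planar sample carries no permanent current. We show that this is false in three dimensions. We construct smooth uniformly convex domains in which the full Ginzburg--Landau energy, with no applied field, has arbitrarily many local minimizers with non-zero current. Their shape can be taken arbitrarily close to a ball, or to any convex body with three orthogonal planes of symmetry. The minimizers consist of interlocked vortex lines, held in place by their own magnetic field outside the sample. If the energy of this exterior field is dropped, no such states exist.
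\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the local minimizers of the Ginzburg--Landau energy
\begin{equation}\label{ener}
F(u,A,\Om)=\int_\Om\Big(\frac12|\nabla u-iAu|^2+\frac{\kappa^2}4(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl A|^2,
\end{equation}
where $\Om\subset\R^3$ is a bounded convex domain, $u:\Om\to\C$, $A:\R^3\to\R^3$, and $\kappa>0$.

The functional describes a homogeneous superconductor in the absence of any applied field. Its ground state $(1,0)$ carries no current. A local minimizer that does carry a current is called a \emph{permanent current}. Nothing but the shape of the sample can keep it from decaying, and one wants to know which shapes are able to do so.

For scalar energies $\int_\Om\frac12|\nabla u|^2+W(u)$ the analogous question has a classical answer in two parts. Constrictions create non-constant local minimizers \cite{Ma,KoSt}, whereas convex domains have none \cite{CaHo,Ma}. The first fact is the basis of the theory of geometrically constrained magnetic walls \cite{Bruno,KV,MS1,MS2,CFM}. Morini and Slastikov \cite{MS2} combine the two to classify all stable states in a planar dumbbell with convex bulks. In their model the magnetostatic interaction is left out. This suggests asking whether convexity still excludes stable states when the energy of the field generated by the state is retained. The energy \eqref{ener} is a natural place to ask, because its ground state remains trivial for every shape.

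Much of the scalar picture is known to carry over to \eqref{ener}. Permanent currents exist in multiply connected samples \cite{JM2,RS,JZ}. There are also local minimizers with vortex lines trapped along chords that strictly minimize length locally, as happens across a neck; see \cite{MSZ}, and \cite{JMS} for the magnetic case. In the opposite direction, Jimbo and Morita \cite{JM1} showed that for the model without $A$ all stable solutions in a convex domain are constant, in any dimension. Jimbo and Sternberg \cite{JS} proved that the full magnetic energy admits no permanent currents in convex \emph{planar} domains. In the plane the field vanishes outside such a sample, while in space it does not. To our knowledge the following question has remained open since \cite{JS}: can a convex three-dimensional superconductor carry a permanent current?

The answer is yes. Our results, stated precisely in the following sections, are these.
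\begin{enumerate}
\item (existence): for every sufficiently large $\kappa$ there is a smooth uniformly convex domain carrying a permanent current.
\item (shape and multiplicity): after rescaling, the domain can be taken as close as we wish to any convex body that is symmetric in the three coordinate planes, and the number of permanent currents can be made as large as we wish.
\item (asymptotics): the vorticity of these states concentrates on straight segments. We expand their energy up to $o(1)$ and identify the interaction that determines the position of the segments.
\item (mechanism): if the last integral in \eqref{ener} is restricted to $\Om$, no uniformly convex domain carries a smooth stable current.
\end{enumerate}

The closest result in spirit is due to Cabr\'e, C\'onsul and Kurzke \cite{CCK}. They showed that the Casten--Holland--Matano theorem fails for planar boundary reactions, by finding local minima of a renormalized energy in polygons. There the defects are points, and the leading term of the energy does not depend on their position. Here the leading term is the length of the vortex lines, and in a uniformly convex body every chord can be shortened by moving it.

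A few words on how this is overcome. We start from a convex body with pairs of parallel flat faces, so that a line joining two such faces can slide at no cost in length. The magnetic flux of the line leaves the body through its endpoints. These act as opposite charges, interacting through the Neumann function of the \emph{exterior} of the body. The construction then has three ingredients.
\begin{itemize}
\item[(a)] A Runge approximation argument gives signed densities of lines whose exterior energy is strictly convex under translations and dilations of the whole family.
\item[(b)] Two vortex lines that nearly cross at an acute angle repel each other. We realize the densities in (a) by finitely many lines with so many acute crossings that only translations and dilations preserve them all.
\item[(c)] Bending the faces by $O(1/\ln\kappa)$, in a convex way, exerts forces of order one on the lines. We use these forces to balance the arrangement and to press the lines against each other at the crossings.
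\end{itemize}

Several tools come from elsewhere. We pass from a reduced energy to local minimizers by constrained minimization, as in \cite{KoSt,MSZ,MS2}. Renormalized energies go back to \cite{BBH}. Expansions to order $o(1)$ for nearly parallel filaments were obtained in \cite{CJ} and, with magnetic field, in \cite{RSS}, and our lower bound uses slicing as in \cite{CJ}. The field of a vortex ending on a flat surface and the interaction of two skew vortices are known in physics \cite{Pearl,BCW}. The rigidity in (b) is of the kind studied under the name of parallel redrawings \cite{Wh}, and the count of chambers in Proposition~\ref{pr:forces} is a weak form of a result in \cite{GZ}.

Section~\ref{sec:form} contains the main theorem and introduces the reduced energies. Section~\ref{sec:lines} carries out (a), (b) and (c). Section~\ref{sec:asym} relates the reduced energies to \eqref{ener} and proves the main theorem. Section~\ref{sec:ext} proves (4).

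\section{Formulation of the problem}\label{sec:form}
We consider \eqref{ener} on $H^1(\Om;\C)\times\dot H^1$, where $\dot H^1:=\{A\in L^6(\R^3;\R^3):\nabla A\in L^2\}$ has the norm $\|\nabla A\|_{L^2}$. On the subspace $\dot H^1_{\dv}$ of divergence-free fields this norm equals $\|\curl A\|_{L^2}$. The pairs $(u,A)$ and $(ue^{i\vphi},A+\nabla\vphi)$ are \emph{gauge equivalent} and have the same energy. We write
$$
\nabla_Au:=\nabla u-iAu,\qquad j(u):=\operatorname{Im}(\bar u\nabla u),\qquad Ju:=\tfrac12\curl j(u).
$$
A smooth bounded convex domain is \emph{uniformly convex} if its principal curvatures are positive.

\begin{definition}
A \emph{permanent current} in $\Om$ is a local minimizer $(u,A)$ of $F(\cdot,\cdot,\Om)$ in $H^1(\Om;\C)\times\dot H^1$ such that $\operatorname{Im}(\bar u\nabla_Au)\not\equiv0$.
\end{definition}

\begin{theorem}[Permanent currents in convex domains]\label{th:main}
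Let $\cB\subset\R^3$ be a compact convex set with non-empty interior, symmetric with respect to the three coordinate planes. Let $\eta\in(0,1)$ and $n_0\in\mathbb N$. For every sufficiently small $\la>0$ there is $\kappa_0$ with the following property. For every $\kappa\ge\kappa_0$ there exists a smooth uniformly convex domain $\Om$, with
$$
(1-\eta)\cB\subset\la\Om\subset\cB,
$$
that carries at least $n_0$ permanent currents, no two of which are gauge equivalent.
\end{theorem}

\begin{remark}
In particular these states are solutions of the Ginzburg--Landau equations with non-negative second variation. The domain depends on $\kappa$, and the thresholds for $\la$ and $\kappa$ are not explicit. We make no claim about $\cB$ itself, for instance about the exact ball.
\end{remark}

Set $\e:=\la/\kappa$. Rescaling lengths by $\la$ turns \eqref{ener} into a constant multiple of
\begin{equation}\label{Feps}
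F_\e(u,A,\Om):=\int_\Om g_\e(u,A)+\frac{\la^2}2\int_{\R^3}|\curl A|^2,\qquad
g_\e(u,A):=\frac12|\nabla_Au|^2+\frac{(1-|u|^2)^2}{4\e^2},
\end{equation}
on the rescaled domain. We work with \eqref{Feps}, and we put $E_\e(u,\Om):=\int_\Om g_\e(u,0)$. The notation $g_\e$, $E_\e$, $j$, $J$ is also used in two dimensions.

\subsection{The limiting domain}
Points of $\R^3$ are denoted by $z$, and $P_\nu$ is the orthogonal projection onto $\nu^\perp$. Given $M\ge1$, let $\cD_0$ consist of the unit vectors in the directions
\begin{equation}\label{dirs}
\begin{gathered}
(1,3M,1),\quad(1,5M,1),\quad(-1,2M,-1),\quad(-1,4M,-1),\\
(0,1,0),\quad(1,\sqrt2M,-1).
\end{gathered}
\end{equation}
Any two of them have positive scalar product. Let $\cD:=\cD_0\cup(-\cD_0)\cup\{\pm e_1,\pm e_3\}$.

\begin{lemma}
There exist $M\ge1$, a finite set $\cD'\supset\cD$ of unit vectors, numbers $L_\nu=L_{-\nu}>0$, and a smooth convex non-decreasing function $\Theta\ge0$ with $\Theta(0)=1$, such that the smooth convex domain
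$$
\Om_0:=\Big\{z:\ \sum_{\nu\in\cD'}\Theta(z\cdot\nu-L_\nu)<1\Big\}
$$
satisfies:
\begin{itemize}
\item[(O1)] $(1-\eta)\cB\subset\Om_0\subset\cB$;
\item[(O2)] $\Om_0$ is symmetric with respect to the coordinate planes;
\item[(O3)] for each $\nu\in\cD$, all terms of the sum other than the one indexed by $\nu$ vanish near $L_\nu\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a symmetric polytope in $\cB$ that contains $(1-\eta)\cB$ in its interior. On it, $z_k$ attains its maximum on the $k$-th axis. After cutting off thin slabs, we may therefore assume that for $k=1,2,3$ some point $l_ke_k$, $l_k>0$, lies in the relative interior of a facet with normal $e_k$.

Fix $L$ with $\max_{(1-\eta)\cB}z_2<L<l_2$. Cut the polytope with the half-spaces $z\cdot\nu\le L$, where $\nu$ ranges over $\cD_0$ and its images under the symmetries. These vectors tend to $\pm e_2$ as $M\to\infty$. For large $M$, the open half-spaces thus contain $(1-\eta)\cB$, $\pm l_1e_1$ and $\pm l_3e_3$. Moreover each $L\nu$ is interior to the previous polytope and to all the other half-spaces.

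Write the new polytope as $\{z\cdot\nu\le L_\nu,\ \nu\in\cD'\}$, with one inequality for each facet. For $\nu\in\cD$ the point $L_\nu\nu$ is in the relative interior of the facet with normal $\nu$. It suffices to take $\Theta$ vanishing on $(-\infty,-\delta]$, with $\delta>0$ small.
\end{proof}

We fix $r_0>0$ so small that (O3) holds near each of the flat discs
$$
\Sigma_\nu:=\{y+L_\nu\nu:\ y\in\nu^\perp,\ |y|\le r_0\}\subset\pa\Om_0,\qquad\nu\in\cD,
$$
and that any two non-parallel cylinders $\{|P_\nu z|\le r_0\}$, $\nu\in\cD$, meet only inside $\Om_0$. We denote by $n$ the outer normal and put $\Om_0^c:=\R^3\setminus\overline\Om_0$. The subscript $\tau$ indicates tangential components and derivatives.

\subsection{Configurations of lines and their energies}
Let $(\nu_i)$ be a finite family in $\cD$, and let $V:=\prod_i\nu_i^\perp$. A \emph{configuration} is an $x\in V$ such that $|x_i|<r_0$ and the lines $\ell_i:=x_i+\R\nu_i$ are distinct. It is \emph{disjoint} if no two lines meet. We orient $\ell_i$ by $\nu_i$, and set $L_i:=L_{\nu_i}$ and $\cL:=\sum_i2L_i$. The \emph{endpoints} $p=x_i\pm L_i\nu_i$ carry the \emph{charges} $q_p=\pm1$. We write $\Gamma_x$ for the vector measure $\sum_i\nu_i\,\mathcal H^1|_{\ell_i\cap\Om_0}$, and $\cT_r(x)$ for the union of the closed tubes of radius $r$ around the lines.

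Let $j_i$ be the gradient of the angle around $\ell_i$, and let $j_x:=\sum_ij_i$. For disjoint $x$, $\vphi\in H^1(\Om_0;\R)$ and $A\in\dot H^1_{\dv}$, define
\begin{equation}\label{calF}
\mathcal F(x,\vphi,A):=\lim_{r\to0}\Big(\frac12\int_{\Om_0\setminus\cT_r(x)}|j_x+\nabla\vphi-A|^2+\pi\cL\ln r\Big)+\frac{\la^2}2\int_{\R^3}|\curl A|^2 .
\end{equation}
The \emph{renormalized energy} is $W_\la(x):=\min_{\vphi,A}\mathcal F(x,\vphi,A)$. The field $j_i$ is divergence-free, and it is tangent to the tubes around $\ell_i$ and to $\Sigma_{\pm\nu_i}$. Hence the limit exists, and
\begin{align*}
\mathcal F(x,\vphi,A)={}&\mathcal F(x,0,0)+\int_{\pa\Om_0}\vphi\,j_x\cdot n-\int_{\Om_0}j_x\cdot A\\
&+\frac12\int_{\Om_0}|\nabla\vphi-A|^2+\frac{\la^2}2\int_{\R^3}|\curl A|^2 .
\end{align*}
The quadratic part is coercive on $(H^1/\R)\times\dot H^1_{\dv}$, and the constant and linear parts depend continuously on $x$. So the minimum is attained, and $W_\la$ is continuous on disjoint configurations.

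For a function $\rho$ on $\pa\Om_0$, let $N\rho$ be the solution $\phi$, or its trace, of
$$
\Delta\phi=0\ \text{ in }\Om_0^c,\qquad-\pa_n\phi=\rho\ \text{ on }\pa\Om_0,\qquad\phi\to0\ \text{ at infinity}.
$$
The operator $N$ is symmetric and positive for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\pa\Om_0)$. It is an isomorphism from $H^s(\pa\Om_0)$ onto $H^{s+1}(\pa\Om_0)$ for all $s$. Let $N(p,p')$ be its kernel. For $p,p'\in\bigcup_\nu\Sigma_\nu$ we put $R(p,p'):=N(p,p')-\frac1{2\pi|p-p'|}$ if the two points are in the same disc, and $R(p,p'):=N(p,p')$ otherwise. Since the boundary is flat near the discs, $R$ is smooth. The \emph{exterior energy} of a configuration is
\begin{equation}\label{defU}
U(x):=S(x)+\sum_{p,p'}q_pq_{p'}R(p,p'),\qquad
S(x):=\frac1\pi\sum_{i\ne j,\ \nu_i=\pm\nu_j}\frac{\nu_i\cdot\nu_j}{|x_i-x_j|}.
\end{equation}
Equivalently, $U(x)=\sum_{p\ne p'}q_pq_{p'}N(p,p')+\sum_pR(p,p)$. It is smooth on the set of all configurations, disjoint or not.

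\section{Stable arrangements of lines}\label{sec:lines}
In this section we construct a configuration with many crossings that locally minimizes $U$, up to a linear term, as long as the lines are not allowed to pass through each other.

\subsection{Continuous distributions of lines}
Let $k\in\{1,3\}$, and let $\mu$ be a smooth function on $e_k^\perp$ supported in $\{|y|<r_0\}$. We denote by $\rho[\mu]$ the function on $\pa\Om_0$ that equals $\pm\mu(y)$ at $y\pm L_{e_k}e_k\in\Sigma_{\pm e_k}$ and vanishes elsewhere. For small $(e,t)\in\R^3\times\R$, applying $z\mapsto(1+t)z+e$ to the lines moves their endpoints by
$$
\Psi_{e,t}(y+L_\nu\nu):=(1+t)y+P_\nu e+L_\nu\nu .
$$
We write $\rho^{e,t}$ for the push-forward of the measure $\rho$ under $\Psi_{e,t}$.

\begin{proposition}[Stabilization by the exterior field]\label{pr:runge}
Let $0<r<r_0$. There exist $\mu_k\in C_c^\infty(e_k^\perp\cap\{|y|<r\})$, $k=1,3$, whose supports have disjoint projections on the $z_2$-axis, such that for $\rho:=\rho[\mu_1]+\rho[\mu_3]$ the function
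$$
\mathcal U(e,t):=\langle\rho^{e,t},N\rho^{e,t}\rangle
$$
has positive definite Hessian at $(0,0)$.
\end{proposition}

\begin{proof}
We look for $\mu_k\in C_c^\infty(O_k)$, where
$$
O_1:=\{y\in e_1^\perp:|y|<r,\ |y_2|>r/2\},\qquad O_3:=\{y\in e_3^\perp:|y|<r,\ |y_2|<r/2\}.
$$
In the first two steps $k$ is fixed, and $\Sigma':=\pa\Om_0\setminus(\Sigma_{e_k}\cup\Sigma_{-e_k})$.

\step1{a formula for the second derivative}
Let $\rho=\rho[\mu]$ with $\mu\in C_c^\infty(O_k)$, let $\phi=N\rho$, and let $e\perp e_k$. Define
$$
\mathcal M_e\phi:=\dv_\tau\big((e\cdot n)\nabla_\tau\phi\big).
$$
This function vanishes near $\Sigma_{\pm e_k}$. On these two discs, the harmonic function $\pa_e\phi$ has Neumann datum $\pa_e\rho$. Away from $\supp\rho$ we have $\pa_n\phi=0$. There the equation gives $\nabla^2\phi(n,n)=-\Delta_\tau\phi$, and differentiating the boundary condition gives $\nabla^2\phi(n,e_\tau)=-\nabla_\tau(e\cdot n)\cdot\nabla_\tau\phi$. Hence $-\pa_n\pa_e\phi=\mathcal M_e\phi$ there. Altogether,
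$$
\pa_e\phi=N\pa_e\rho+N\mathcal M_e\phi .
$$
Using this identity twice, we find
\begin{align*}
\frac12\frac{d^2}{ds^2}\Big|_{s=0}\langle\rho^{se,0},N\rho^{se,0}\rangle
&=\langle\pa_e\rho,N\pa_e\rho-\pa_e\phi\rangle=-\langle N\pa_e\rho,\mathcal M_e\phi\rangle\\
&=\langle N\mathcal M_e\phi,\mathcal M_e\phi\rangle-\langle e\cdot\nabla_\tau\phi,\mathcal M_e\phi\rangle=:Q_e(\phi).
\end{align*}
The form $Q_e$ depends only on $\phi|_{\Sigma'}$. It is continuous on $H^2(\Sigma')$, uniformly for $|e|=1$.

\step2{approximation}
Fix a sign $\sigma$. Choose a smooth function $f$ on $\pa\Om_0$, odd in $z_k$ and with $f(-z)=\sigma f(z)$, that is supported in the interiors of the four discs $\Sigma_{\pm e_j}$, $j\ne k$, and is non-zero on each of them. On each of these discs $e\cdot n$ is constant, $\mathcal M_ef=(e\cdot n)\Delta_\tau f$, and $\int(e\cdot\nabla_\tau f)\Delta_\tau f=0$. If $0\ne e\perp e_k$, then $\mathcal M_ef\not\equiv0$, and therefore
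$$
Q_e(f)=\langle N\mathcal M_ef,\mathcal M_ef\rangle>0 .
$$

We claim that $f$ is in the $H^2(\Sigma')$-closure of $\{N\rho[\mu]:\mu\in C_c^\infty(O_k)\}$. A functional annihilating this space defines a distribution $\Lambda$ on $\pa\Om_0$ supported in $\overline{\Sigma'}$. By (O2) the functions $N\rho[\mu]$ are odd in $z_k$, so the odd part $\Lambda'$ of $\Lambda$ annihilates them as well. Thus
$$
0=\langle N\Lambda',\rho[\mu]\rangle=2\int\mu(y)\,N\Lambda'(y+L_{e_k}e_k)\,dy\qquad\text{for all }\mu\in C_c^\infty(O_k).
$$
The harmonic function $N\Lambda'$ has then zero Cauchy data on $O_k+L_{e_k}e_k$. It vanishes in the connected set $\Om_0^c$, and so $\Lambda'=0$. Hence $\Lambda(f)=0$, and the claim follows from the Hahn--Banach theorem.

Replacing $\rho[\mu](z)$ by $\frac12(\rho[\mu](z)+\sigma\rho[\mu](-z))$, which is of the same form because $O_k=-O_k$, does not spoil the approximation. We obtain $\mu_k\in C_c^\infty(O_k)$ such that $\rho_k:=\rho[\mu_k]$ satisfies $\rho_k(-z)=\sigma\rho_k(z)$ and $Q_e(N\rho_k)\ge c|e|^2$ for all $e\perp e_k$, with $c>0$.

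\step3{translations}
Take $\sigma=1$ for $k=1$ and $\sigma=-1$ for $k=3$. Since $N$ commutes with $z\mapsto-z$, the mixed term $\langle\rho_1^{e,0},N\rho_3^{e,0}\rangle$ is an odd function of $e$. Its Hessian at $0$ vanishes. As $\rho_k^{e,0}$ depends only on $P_{e_k}e$, the Hessian of $\mathcal U(\cdot,0)$ at $0$ is at least $2c(|P_{e_1}e|^2+|P_{e_3}e|^2)\ge2c|e|^2$.

\step4{dilations}
We have
\begin{equation}\label{splitU}
\mathcal U(e,t)=\frac{\mathcal S}{1+t}+\iint R(\Psi_{e,t}p,\Psi_{e,t}p')\,\rho(p)\rho(p'),\quad
\mathcal S:=\frac1\pi\sum_{k=1,3}\iint\frac{\mu_k(y)\mu_k(y')}{|y-y'|}.
\end{equation}
Add to $\mu_3$ the function $s^{-7/4}\beta((y-y_0)/s)$, where $y_0\in O_3$ and $\beta\ge0$ is a non-zero bump function, and let $s\to0$. The added mass is of order $s^{1/4}$. So the integral containing $R$ converges in $C^2$ near $(0,0)$ to its previous value, while $\mathcal S$ grows like $s^{-1/2}$. The first term in \eqref{splitU} contributes $2\mathcal S$ to $\pa_t^2\mathcal U(0,0)$ and nothing to the other second derivatives. By Step~3, the full Hessian is positive definite for small $s$.
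\end{proof}

\subsection{A rigid arrangement}
A \emph{contact} of a configuration $x^0$ is a pair $\{i,j\}$ of distinct indices whose lines meet. For a contact and $\xi\in V$ we put
$$
d_{ij}(\xi):=(\xi_i-\xi_j)\cdot\frac{\nu_i\times\nu_j}{|\nu_i\times\nu_j|}.
$$
Then $|d_{ij}(\xi)|$ is the distance between the two lines in the configuration $x^0+\xi$. Different contacts give different hyperplanes $\{d_{ij}=0\}$. We call $Z$ the intersection of all these hyperplanes. It contains the translations and dilations
\begin{equation}\label{soft}
\xi_i=P_{\nu_i}e+tx_i^0,\qquad(e,t)\in\R^3\times\R .
\end{equation}

\begin{proposition}\label{pr:rigid}
There exist a family $(\nu_i)$ in $\cD$ and a configuration $x^0$ such that:
\begin{itemize}
\item[(i)] $\nu_i\cdot\nu_j>0$ for every contact;
\item[(ii)] $\nabla^2U(x^0)$ is positive definite on $Z$;
\item[(iii)] if $\xi\in Z$ and $\sum_{i:\,\nu_i=\pm\nu}\xi_i=0$ for every $\nu\in\cD$, then $\xi=0$;
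\item[(iv)] the number of contacts is at least $n_0+\codim Z$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{pr:runge} with $r=r_0/(8M)$. Multiplying by a common constant, we may assume $|\mu_1|,|\mu_3|\le1/M$. Let $m$ be a large integer and $l_m:=\lceil6rm\rceil$. On the plane $\Pi:=\{z_1=z_3\}$ we use the coordinates $[a,b]:=\frac1m(a,Mb,a)$.

\step1{the lines}
The \emph{nodes} are the points $X_l:=[0,l]$ and $Y_l:=[\frac12,l+\frac32]$, for $l\in\Z$, $|l|\le l_m$. The \emph{scaffold} consists of
\begin{itemize}
\item the \emph{braces} $\{b=\sigma a+l\}\subset\Pi$, with slope $\sigma\in\{3,5,-2,-4\}$ and $l\in\Z$, $|l|\le l_m$;
\item the two \emph{rails} $\{a=0\}$ and $\{a=\frac12\}$ in $\Pi$;
\item the \emph{posts}, that is, the lines through the nodes with direction $(1,\sqrt2M,-1)$.
\end{itemize}
These $O(m)$ lines are oriented as in \eqref{dirs}. Each of them contains a node.

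Next let
$$
G^+:=\{[a,b]:a\in\tfrac12+\Z,\ a\ne\tfrac12,\ b\in\tfrac12+\Z\},\qquad
G^-:=G^++[0,\tfrac12].
$$
For $k=1,3$, the set $P_{e_k}G^\pm$ is a rectangular grid of density $m^2/M$ with one column removed. Since $|\mu_k|\le1/M$, we can select $G_k^\pm\subset G^\pm$ with $P_{e_k}G_k^\pm\subset\supp\mu_k$ and
\begin{equation}\label{weak}
m^{-2}\sum_{z\in G_k^\pm}\delta_{P_{e_k}z}\ \overset{*}{\rightharpoonup}\ \max\{\pm\mu_k,0\}\qquad\text{as }m\to\infty .
\end{equation}
(Keep the appropriate fraction of the grid points in each square of a partition of side $m^{-1/2}$.) Through each point of $G_k^\pm$ we draw a \emph{main line} with direction $\pm e_k$. For large $m$ all lines pass within distance $7Mr<r_0$ of the origin, so they form a configuration $x^0$.

\step2{the contacts}
Two main lines never meet, because those parallel to $e_1$ and those parallel to $e_3$ have different $z_2$-coordinates. A main line meets $\Pi$ only at its point $[a,b]$, which is not on a rail. If it met the post through the node $[a',b']$, we would have $b-b'=\pm\sqrt2(a-a')$. This is impossible, as all four numbers are rational and $a\ne a'$.

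For a point of $G^+$ the number $b-\sigma a$ is an integer exactly when $\sigma$ is odd. For a point of $G^-$ it is an integer exactly when $\sigma$ is even. For the selected points, $|b-\sigma a|\le6rm$. Hence a main line with direction $+e_k$ meets exactly two other lines, namely braces of slopes $3$ and $5$. One with direction $-e_k$ meets exactly two braces, of slopes $-2$ and $-4$. By \eqref{dirs} all these angles are acute, and so are those within the scaffold. This proves (i).

If there are $m'$ main lines, then there are at least $2m'+(2l_m+1)^2$ contacts, while $\codim Z\le\dim V=2m'+O(m)$. So (iv) holds for large $m$.

\step3{every element of $Z$ has the form \eqref{soft}}
Let $\xi\in Z$. The lines through a node $X$ include a rail, a brace and a post, so their directions span $\R^3$. After the displacement $\xi$ they still meet pairwise. Lines that meet pairwise are coplanar or concurrent. Hence the displaced lines have a common point $X+\zeta(X)$.

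If two nodes $X,X'$ lie on a common line of the scaffold, then $\zeta(X)-\zeta(X')=t_{XX'}(X-X')$ for some real $t_{XX'}$. Summing around a non-degenerate triangle whose sides lie on the scaffold, we see that its three sides have the same coefficient. The triangles $X_{l-1}Y_{l-1}Y_l$ and $X_{l-1}X_lY_l$, $-l_m<l\le l_m$, are of this kind. They form a chain, in which consecutive triangles share a side. Hence $\zeta(X)=e+tX$ at all nodes, for some $(e,t)$.

After subtracting \eqref{soft}, we may assume that $\xi$ vanishes on the scaffold. If the main line $i$ meets the braces $j$ and $j'$, then $\xi_i$ is orthogonal to $\nu_i$, $\nu_i\times\nu_j$ and $\nu_i\times\nu_{j'}$. Since $\nu_i,\nu_j,\nu_{j'}$ are independent, $\xi_i=0$.

\step4{conclusion}
The sum of the $x_i^0$ over the braces of a given slope is zero, and the sum over the two rails is not. If \eqref{soft} satisfies the hypothesis of (iii), the braces therefore give $e=0$, and then the rails give $t=0$. This proves (iii).

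Let $\rho_m:=\sum_pq_p\delta_p$, the sum being over the endpoints of $x^0$. For $\xi$ as in \eqref{soft},
$$
U(x^0+\xi)=\frac{S'+S''}{1+t}+\iint R(\Psi_{e,t}p,\Psi_{e,t}p')\,d\rho_m(p)\,d\rho_m(p'),
$$
where $S'$ and $S''$ are the contributions to $S(x^0)$ of the main lines and of the scaffold. Parallel lines of the scaffold have the same orientation. So $S''\ge0$, and $S''/(1+t)$ is convex.

By \eqref{weak} we have $m^{-2}\rho_m\overset*\rightharpoonup\rho$. Parallel main lines are at least $1/(2m)$ apart, so the pairs at distance less than $s$ contribute at most $Cs$ to $m^{-4}|S'|$, for every $s>0$. It follows that $m^{-4}S'\to\mathcal S$. Comparing with \eqref{splitU}, we get
$$
m^{-4}\Big(U(x^0+\xi)-\frac{S''}{1+t}\Big)\to\mathcal U(e,t)\qquad\text{in $C^2$ near }(0,0).
$$
Together with Step~3, this gives (ii) for large $m$.
\end{proof}

\subsection{Balance of forces}
From now on $x^0$ is fixed. A \emph{chamber} of a finite family of hyperplanes is the closure of a component of the complement of their union. A chamber of the family $\{d_{ij}=0\}$ prescribes, at each contact, on which side one line passes the other.

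\begin{proposition}\label{pr:forces}
There exist $f\in V$, $c>0$ and distinct chambers $C_1,\dots,C_{n_0}$ such that the following hold for all sufficiently small $\delta>0$.
\begin{itemize}
\item[(i)] If $\xi\in C_1\cup\dots\cup C_{n_0}$ and $|\xi|\le\delta$, then $U(x^0+\xi)-U(x^0)-f\cdot\xi\ge c|\xi|^2$.
\item[(ii)] If $|f'-f|\le\delta$, there are smooth convex functions $h_\nu=h_{-\nu}:\nu^\perp\to[0,\infty)$, $\nu\in\cD$, with $\nabla h_{\nu_i}(y)=f_i'$ for $|y-x_i^0|\le\delta$ and all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
\step1{choice of $f$}
Call $f\in V$ \emph{admissible} if there are affine functions $a_i$ on $\nu_i^\perp$ with $\nabla a_i=f_i$, such that $a_i(x_i^0)>a_j(x_i^0)$ whenever $j\ne i$ and $\nu_j=\pm\nu_i$. This is an open condition. It implies (ii): take for $h_\nu$ a mollification of $\max\{0,\,C+a_i:\nu_i=\pm\nu\}$, with $C$ large and with the slopes $f_i'$ in place of $f_i$.

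Let $Y:=\{f\in V: f_i=f_j\text{ whenever }\nu_i=\pm\nu_j\}$. The tangent planes to $|y|^2/2$ show that $f=x^0$ is admissible. Hence so is every element of $x^0+Y$. Proposition~\ref{pr:rigid}(iii) says that $Z\cap Y^\perp=\{0\}$, that is, $Z^\perp+Y=V$. So there is an admissible $f$ such that
$$
g:=\nabla U(x^0)-f\in Z^\perp .
$$
We now work in $V/Z$, where the hyperplanes have trivial intersection. Perturbing $f$ within $f+Z^\perp$, we may assume that $g$ does not vanish identically on any one-dimensional intersection of some of the hyperplanes.

\step2{positive chambers}
Call a chamber in $V/Z$ \emph{positive} if $g>0$ on it, except at the origin. Every subfamily $\mathcal A$ of our hyperplanes with trivial intersection has a positive chamber. Indeed, choose coordinates among the linear forms defining $\mathcal A$. The coefficients of $g$ in these coordinates are non-zero. So one orthant is positive, and so is any chamber inside it.

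Now add to $\mathcal A$ a further hyperplane $H$ of our family. The same argument, applied inside $H$, gives a chamber $C$ of $\mathcal A$ that is cut in two by $H$ and satisfies $g>0$ on $(C\cap H)\setminus\{0\}$. If $C$ is positive, both halves are. If it is not, consider the set $\{\xi\in C\setminus\{0\}:g\cdot\xi\le0\}$. It is convex, because $C$ contains no line, and it misses $H$. Hence one of the halves is positive. In either case the number of positive chambers increases.

Starting from $\codim Z$ independent hyperplanes and using Proposition~\ref{pr:rigid}(iv), we end with at least $n_0$ positive chambers.

\step3{conclusion}
Write $\xi=\xi'+\xi''\in Z\oplus Z^\perp$. On a positive chamber, $g\cdot\xi\ge c_1|\xi''|$ with $c_1>0$. By Taylor's formula and Proposition~\ref{pr:rigid}(ii), the left-hand side in (i) is at least
$$
c_1|\xi''|+c_2|\xi'|^2-C|\xi||\xi''|-C|\xi|^3,\qquad c_2>0 .
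$$
This is at least $c|\xi|^2$ when $\xi$ is small.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}
We first relate $W_\la$ to $U$ as $\la\to0$. Then, for fixed $\la$, we relate $F_\e$ to $W_\la$ as $\e\to0$.

\subsection{The regime of small penetration depth}
For a contact, let $\alpha_{ij}\in(0,\pi/2)$ be the angle between $\nu_i$ and $\nu_j$. The symbol $c_\la$ stands for constants that depend on $\la$ but not on $\xi$.

\begin{theorem}[Expansion of the renormalized energy]\label{th:london}
Let $\delta>0$ be small. As $\la\to0$, uniformly over the disjoint configurations $x=x^0+\xi$ with $|\xi|\le\delta$,
\begin{equation}\label{london}
\frac{W_\la(x)}{2\pi^2\la^2}=c_\la+U(x)+\frac1\la\sum_{\text{contacts}}\cot\alpha_{ij}\,e^{-|d_{ij}(\xi)|/\la}+o(1).
\end{equation}
\end{theorem}

\begin{proof}
Choose $\delta$ and $r_1$ so small that the following hold for $|\xi|\le\delta$. The closed balls of radius $2r_1$ around the endpoints are disjoint, and each meets $\pa\Om_0$ only in the flat disc containing its center. The tube of radius $2r_1$ around $\ell_i$ lies in $\{|P_{\nu_i}z|<r_0\}$. Two such tubes are disjoint unless $\{i,j\}$ is a contact. Let $\chi$ be a smooth function equal to $1$ on $[0,r_1]$ and to $0$ on $[2r_1,\infty)$.

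\step1{the energy in the bulk}
Let $K_0,K_1$ be the modified Bessel functions, and let $\varrho_i$ be the distance from $\ell_i$. Put
$$
v_i:=\chi(\varrho_i)\frac{\varrho_i}\la K_1\Big(\frac{\varrho_i}\la\Big)j_i,\qquad B_i:=\curl(j_i-v_i)=\beta(\varrho_i)\,\nu_i,
$$
where $\beta(t)=\chi(t)\la^{-2}K_0(t/\la)-\chi'(t)\la^{-1}K_1(t/\la)$. We have $j_i-v_i\in W^{1,q}_{loc}$ for all $q<\infty$, and $B_i\in W^{1,q}_{loc}$ for $q<2$. Since $K_0'=-K_1$,
\begin{equation}\label{almost}
|\la^2\curl B_i-v_i|\le Ce^{-c/\la}.
\end{equation}
Given $(\vphi,A)$, define
$$
w:=j_x+\nabla\vphi-A-\sum_iv_i\in L^2(\Om_0),\qquad b:=\curl A-1_{\Om_0}\sum_iB_i\in L^2(\R^3).
$$
These fields satisfy
\begin{equation}\label{constr}
b=-\curl w\ \text{ in }\Om_0,\qquad\dv b=\rho_\la\,\mathcal H^2|_{\pa\Om_0}\ \text{ in }\R^3,
\end{equation}
where $\rho_\la(z):=\sum_pq_p\,\beta(|z-p|)$. Conversely, since $\Om_0$ is convex, every pair of $L^2$ fields satisfying \eqref{constr} comes from some $(\vphi,A)$. Let
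$$
\|(w,b)\|^2:=\la^{-2}\int_{\Om_0}|w|^2+\int_{\R^3}|b|^2,
$$
and let $m_\la(x)$ be the minimum of $\frac12\|(w,b)\|^2$ subject to \eqref{constr}.

We expand the squares in \eqref{calF}. The terms quadratic in a single pair $(v_i,B_i)$ do not depend on $\xi$. The terms quadratic in $(w,b)$ add up to $\frac{\la^2}2\|(w,b)\|^2$. Since $B_i\times n=0$ on $\pa\Om_0$, the terms linear in $(w,b)$ are
$$
\int_{\Om_0}\big(v_i\cdot w-\la^2B_i\cdot\curl w\big)=\int_{\Om_0}(v_i-\la^2\curl B_i)\cdot w=O(e^{-c/\la})\|(w,b)\| .
$$
This holds for smooth $(\vphi,A)$, and the resulting expansion extends to all $(\vphi,A)$ by density.

The term coupling $i\ne j$ vanishes unless $\{i,j\}$ is a contact. In that case its integrand has compact support in $\Om_0$. We use \eqref{almost}, the identity $\curl v_j+B_j=2\pi\nu_j\mathcal H^1|_{\ell_j}$, and the formula $\int_\R K_0(\sqrt{d^2+s^2})\,ds=\pi e^{-|d|}$. Up to $O(e^{-c/\la})$ we get
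\begin{align*}
\int\big(v_i\cdot v_j+\la^2B_i\cdot B_j\big)
&=2\pi\cos\alpha_{ij}\int_\R K_0\Big(\la^{-1}\sqrt{d_{ij}^2+s^2\sin^2\alpha_{ij}}\Big)ds\\
&=2\pi^2\la\cot\alpha_{ij}\,e^{-|d_{ij}|/\la}.
\end{align*}
Minimizing over $(w,b)$, we obtain
$$
W_\la(x)=c_\la+2\pi^2\la\sum\cot\alpha_{ij}\,e^{-|d_{ij}|/\la}+\la^2m_\la(x)+O(e^{-c/\la})\big(1+m_\la(x)^{1/2}\big).
$$
It remains to prove that
\begin{equation}\label{mla}
m_\la(x)\le C/\la\qquad\text{and}\qquad m_\la(x)=c_\la+2\pi^2U(x)+o(1).
\end{equation}

\step2{the half-space}
On the plane $\{z_3=0\}$ consider $\phi_\la(y):=(1-e^{-|y|/\la})/|y|$. Its Fourier transform is $\hat\phi_\la(k)=2\pi(|k|^{-1}-\omega^{-1})$, with $\omega:=(|k|^2+\la^{-2})^{1/2}$. Extend $\phi_\la$ to $\{z_3>0\}$ by the Poisson integral. For $z_3<0$ put
$$
\zeta_\la(z):=\int_{\R^2}\frac{e^{-|z-y|/\la}}{2\pi|z-y|}\,\phi_\la(y)\,dy,\qquad w_\la:=\curl(\zeta_\la e_3).
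$$
Then $\hat\zeta_\la=\omega^{-1}e^{\omega z_3}\hat\phi_\la$. So $\Delta\zeta_\la=\la^{-2}\zeta_\la$, and $\pa_3\zeta_\la=\phi_\la$ on the plane. Moreover $(|k|+|k|^2/\omega)\hat\phi_\la=2\pi\la^{-2}\omega^{-2}$, which is the transform of $\la^{-2}K_0(|y|/\la)$. Since $\curl w_\la=\nabla\pa_3\zeta_\la-\Delta\zeta_\la\,e_3$, we conclude that
\begin{equation}\label{half}
\begin{cases}
\curl\curl w_\la+\la^{-2}w_\la=0&\text{in }\{z_3<0\},\\
(\curl w_\la)_\tau=\nabla_\tau\phi_\la&\text{on }\{z_3=0\},\\
e_3\cdot\curl w_\la-\pa_3\phi_\la=\la^{-2}K_0(|y|/\la)&\text{on }\{z_3=0\}.
\end{cases}
\end{equation}
As $\hat\phi_\la=O(|k|^{-3})$ at infinity, we have $\nabla\phi_\la\in H^1$ and $w_\la\in H^2$ on the respective half-spaces. By scaling, $\la^{-2}\|w_\la\|_{L^2}^2+\|\curl w_\la\|_{L^2}^2+\|\nabla\phi_\la\|_{L^2}^2=C/\la$.

On the shell $r_1\le|z|\le2r_1$ we have, for every $l\ge0$,
\begin{equation}\label{shell}
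\phi_\la\to\frac1{|z|}\ \text{in $C^l$ for }z_3\ge0,\qquad
|\nabla_\tau^lw_\la|+\la|\pa_3w_\la|\le C_l\la\ \text{ for }z_3\le0 .
\end{equation}
Indeed, $|z|^{-1}-\phi_\la$ is the Poisson integral of $e^{-|y|/\la}/|y|$. This function has mass $2\pi\la$, and away from $0$ it is exponentially small together with its derivatives. For the second estimate, split $\phi_\la$ on the plane into a part bounded in $L^1$ and supported in $\{|y|\le r_1/2\}$, and a part bounded in every $C^l(\R^2)$. The first part contributes an exponentially small amount. For the second, note that the kernel defining $\zeta_\la$ and its $z_3$-derivative are positive, with integrals $\la e^{z_3/\la}$ and $e^{z_3/\la}$.

\step3{a competitor}
Move $(w_\la,\phi_\la)$ by a rigid motion that takes $0$ to the endpoint $p$ and $e_3$ to $n(p)$. Call the result $(w^p_\la,\phi^p_\la)$. With $\chi_p:=\chi(|z-p|)$, set
$$
w^0:=\sum_pq_p\chi_pw_\la^p\ \text{ in }\Om_0,\qquad\Phi_\la:=\sum_pq_p\chi_p\phi_\la^p\ \text{ in }\Om_0^c .
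$$
Let $\psi_\la$ be the decaying solution of
$$
\Delta\psi_\la=-\Delta\Phi_\la\ \text{ in }\Om_0^c,\qquad-\pa_n\psi_\la=\rho_\la+\pa_n\Phi_\la-n\cdot\curl w^0\ \text{ on }\pa\Om_0 .
$$
Define $b^0:=-\curl w^0$ in $\Om_0$ and $b^0:=-\nabla(\Phi_\la+\psi_\la)$ in $\Om_0^c$. Then $(w^0,b^0)$ satisfies \eqref{constr}.

By \eqref{half}, the data of $\psi_\la$ are supported in the shells around the endpoints. By \eqref{shell} they converge smoothly, and the boundary datum tends to zero. Hence $\psi_\la$ is bounded in $C^2$ near $\pa\Om_0$, and $\nabla\psi_\la\to\nabla\psi$ in $L^2$, uniformly in $\xi$. Here $\psi$ is determined by
$$
\Phi+\psi=2\pi\sum_pq_pN(\cdot,p),\qquad\Phi:=\sum_p\frac{q_p\chi_p}{|z-p|}.
$$
Integrating by parts and using the equation for $\psi_\la$, we see that $\int\nabla\Phi_\la\cdot\nabla\psi_\la$ is a sum of identical contributions, one for each endpoint. So it does not depend on $\xi$. The same holds for $\int\nabla\Phi\cdot\nabla\psi$. Finally,
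$$
\int_{\Om_0^c}\nabla(\Phi+\psi)\cdot\nabla\psi=2\pi\sum_pq_p\psi(p)=4\pi^2U(x).
$$
Therefore
\begin{equation}\label{comp}
\tfrac12\|(w^0,b^0)\|^2=c_\la+\frac12\int_{\Om_0^c}|\nabla\psi_\la|^2=c_\la+2\pi^2U(x)+o(1),
\end{equation}
and this quantity is $O(1/\la)$ by Step~2.

\step4{the competitor is almost optimal}
Let $(w,b)$ satisfy \eqref{constr} with $0$ in place of $\rho_\la$. Let $\tilde\Phi\in H^2(\Om_0)$ have the same trace as $\Phi_\la+\psi_\la$, and put $H:=\curl w^0-\nabla\tilde\Phi$. Since $\dv b=0$, we have $\int_{\Om_0^c}b^0\cdot b=\int_{\Om_0}\nabla\tilde\Phi\cdot b$. The scalar product of $(w^0,b^0)$ and $(w,b)$ is thus
$$
I:=\int_{\Om_0}\big(\la^{-2}w^0\cdot w+H\cdot\curl w\big).
$$
By \eqref{half}, on $\pa\Om_0$ we have
$$
H_\tau=\sum_pq_p\big(\nabla\chi_p\times w_\la^p-\phi_\la^p\nabla\chi_p\big)_\tau-\nabla_\tau\psi_\la,
$$
which is bounded in $C^1(\pa\Om_0)$. Extend it to a field $H'$ on $\Om_0$, supported within distance $\la$ of the boundary, with $|H'|+\la|\nabla H'|\le C$. As $H-H'$ has zero tangential trace,
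$$
I=\int_{\Om_0}\big(\la^{-2}w^0+\curl\curl w^0-\curl H'\big)\cdot w-\int_{\Om_0}H'\cdot b .
$$
By \eqref{half} and \eqref{shell}, $|\la^{-2}w^0+\curl\curl w^0|\le C$. Hence
$$
|I|\le C\la^{-1/2}\|w\|_{L^2}+C\la^{1/2}\|b\|_{L^2}\le C\la^{1/2}\|(w,b)\|.
$$
It follows that $m_\la(x)=\frac12\|(w^0,b^0)\|^2+O(\la)$. Together with \eqref{comp}, this proves \eqref{mla}.
\end{proof}

\subsection{The regime of thin vortex cores}
In this subsection $\la$ is fixed. Let $h_\nu=h_{-\nu}\ge0$ be smooth convex functions on $\nu^\perp$, with $h_\nu=0$ for $\nu\in\cD'\setminus\cD$. Define
\begin{equation}\label{Omeps}
\Om_\e:=\Big\{z:\ \sum_{\nu\in\cD'}\Theta\Big(z\cdot\nu-L_\nu+\frac{h_\nu(P_\nu z)}{\lne}\Big)+\frac{|z|^2}{\lne^2}<1\Big\}.
\end{equation}
The defining function has positive definite Hessian, so $\Om_\e$ is smooth and uniformly convex for small $\e$. It is contained in $\Om_0$, and it eventually contains any compact subset of $\Om_0$. Let $\nu\in\cD$ and write $z=y+s\nu$ with $y\in\nu^\perp$. By (O3) and since $\Theta'(0)>0$, the part of $\Om_\e$ where $|y|\le r_0$ is given by
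\begin{equation}\label{ends}
|s|<L_\nu-\frac{h_\nu(y)}{\lne}+O(\lne^{-2}).
\end{equation}

Let $D_r$ be the planar disc of radius $r$ centered at $0$. Let $v_\Lambda$ minimize $E_1(\cdot,D_\Lambda)$ with boundary values $y/|y|$, and extend it by $y/|y|$. The core constant of \cite{BBH} is $\gamma:=\lim_{\Lambda\to\infty}\big(E_1(v_\Lambda,D_\Lambda)-\pi\ln\Lambda\big)$.

\begin{theorem}[Local minimizers with straight vortex lines]\label{th:GL}
Let $x^*$ be a disjoint configuration that is a strict local minimizer of
$$
\cW(x):=W_\la(x)-2\pi\sum_ih_{\nu_i}(x_i).
$$
Then for all small $\e$ the energy $F_\e(\cdot,\cdot,\Om_\e)$ has a local minimizer $(u_\e,A_\e)$ in $H^1(\Om_\e;\C)\times\dot H^1$, with $\dv A_\e=0$, such that $Ju_\e\to\pi\Gamma_{x^*}$ as distributions in $\Om_0$ and
$$
F_\e(u_\e,A_\e,\Om_\e)=\cL(\pi\lne+\gamma)+\cW(x^*)+o(1).
$$
\end{theorem}

The proof uses three known results. For a measure $\mu$ on $D_r$ we write $\|\mu\|_*:=\sup\{\int\vphi\,d\mu:\vphi\in C_c^\infty(D_r),\ |\nabla\vphi|\le1\}$.
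\begin{itemize}
\item[(K1)] (\cite[Theorem 1.1]{ABO}, see also \cite{JSo}.) Let $O\subset\R^3$ be a bounded Lipschitz domain, and let $E_\e(u_\e,O)\le C\lne$. Along a subsequence, $Ju_\e\to\pi\Gamma$ in the flat norm of $O$. Here $\Gamma$ is an integer multiplicity rectifiable $1$-current without boundary in $O$, and $\pi|\Gamma|(O)\le\liminf E_\e(u_\e,O)/\lne$.
\item[(K2)] (\cite[Theorem 4.1]{SS}.) Given $M_0$, there are $\e_0$ and $C$ such that the following holds for $\e<\e_0$ and $\e^{1/8}\le\varrho<1$. Let $\omega\subset\R^2$ be bounded and open, let $\omega^\e$ be the set of its points at distance more than $\e$ from $\pa\omega$, and let $(u,A)$ be smooth with $\int_\omega g_\e(u,A)+|\curl A|^2\le M_0\lne$. Then $\{|u|\le\frac12\}\cap\omega^\e$ is covered by finitely many disjoint closed discs with sum of radii at most $\varrho$. If $u$ has non-zero degree around one of these discs contained in $\omega^\e$, then $\int_\omega g_\e(u,A)+\varrho^2|\curl A|^2\ge\pi\ln(\varrho/\e)-C$.
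\item[(K3)] Let $E_\e(u_\e,D_r)\le C\lne$ and $\|Ju_\e-\pi\delta_0\|_*\to0$. Then $Ju_\e\to\pi\delta_0$ in the dual of $C_c^{0,1/2}(D_r)$ by \cite{JSo}, and $\liminf\big(E_\e(u_\e,D_r)-\pi\ln(r/\e)\big)\ge\gamma$ by \cite[Theorem 1.3]{JSp}.
\end{itemize}

We need a lower bound in a tube that is accurate up to its ends, where the functions $h_\nu$ act. In the next lemma points are written as $(y,s)\in\R^2\times\R$, and $J_y$ is the Jacobian in $y$.

\begin{lemma}[Energy in a tube]\label{lm:tube}
Let $0<r<1$ and $I_\e=(-l_\e,l_\e)$, with $l_\e\to l>0$. Let $u_\e,A_\e\in H^1(D_r\times I_\e)$ satisfy
$$
E_\e(u_\e,D_r\times I_\e)+\|A_\e\|_{L^2}^2\le C\lne,\qquad E_\e\big(u_\e,(D_r\setminus D_{r/2})\times I_\e\big)=o(\lne),
$$
\begin{equation}\label{slices}
\int_{-l'}^{l'}\|J_yu_\e(\cdot,s)-\pi\delta_0\|_*\,ds\to0\qquad\text{for all }l'<l .
\end{equation}
Then, with an absolute constant $C_0$,
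$$
\liminf_{\e\to0}\Big(\int_{D_r\times I_\e}\big(g_\e(u_\e,A_\e)+r|\curl A_\e|^2\big)-2\pi l_\e\ln\frac r\e\Big)\ge2l(\gamma-C_0r).
$$
\end{lemma}

\begin{proof}
By density we may assume that $u_\e$ and $A_\e$ are smooth. Let $A'_\e$ be the horizontal part of $A_\e$. Let $G_\e(s)$ be the two-dimensional energy $\int_{D_r}g_\e(u_\e,A'_\e)+r|\curl A'_\e|^2$ of the slice at height $s$.

\step1{degrees}
Apart from a set of $t\in(r/2,3r/4)$ of measure $o(1)$, the integral of $g_\e(u_\e,0)$ over the surface $\pa D_t\times I_\e$ is at most $\frac13\lne$. For such $t$, unroll the surface three times onto the rectangle $\omega=(0,6\pi t)\times I_\e$. Apply (K2) with $A=0$ and $\varrho=\e^{1/8}$. Since $1<\frac78\pi$, all discs contained in $\omega^\e$ have degree zero.

Discard the heights $s$ met by a disc or within $\e$ of $\pm l_\e$. They form a set of measure at most $3\e^{1/8}$. Choose two vertical segments, one period apart and away from the sides of $\omega$, that avoid the discs. With any two of the remaining heights they bound a rectangle around which $u_\e$ has degree zero, and the contributions of the vertical sides cancel. So for all remaining $s$ we have $|u_\e|>\frac12$ on $\pa D_t\times\{s\}$, with one and the same degree $k_\e(t)$.

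Let $c_\e(t,s):=\frac1\pi\int_{D_t}J_yu_\e(\cdot,s)$. Radial test functions give
$$
\pi\int_0^r|c_\e(t,s)-1|\,dt\le\|J_yu_\e(\cdot,s)-\pi\delta_0\|_* .
$$
On the circles found above, $|c_\e(t,s)-k_\e(t)|\le C\int_{\pa D_t\times\{s\}}|1-|u_\e|^2||\nabla u_\e|$. The integral of the right-hand side in $(t,s)$ is $O(\e\lne)$. By \eqref{slices}, it follows that $k_\e(t)=1$ outside a set of $t$ of measure $o(1)$.

By Fubini's theorem there is then a set $N_\e\subset I_\e$, with $|N_\e|\le C\e^{1/8}$, such that the following holds for $s\in I_\e\setminus N_\e$. The radii $t\in(r/2,3r/4)$ for which $u_\e(\cdot,s)$ has modulus greater than $\frac12$ and degree one on $\pa D_t$ have measure at least $r/8$.

\step2{a uniform bound on the slices}
We claim that
\begin{equation}\label{unif}
G_\e(s)\ge\pi\lne-C(r)\qquad\text{for }s\in I_\e\setminus N_\e .
\end{equation}
We may assume $G_\e(s)\le\pi\lne$. Apply (K2) on $D_r$ with $\varrho=r/20$. The discs meet $\pa D_t$ for a set of $t$ of measure at most $r/10$. So one of the circles of Step~1 avoids them, and it encloses a disc of non-zero degree. This gives \eqref{unif}.

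\step3{the sharp bound on the slices}
Take a sequence realizing the lower limit in the statement. Passing to a subsequence, we have for a.e.\ $s\in(-l,l)$ that $s\notin N_\e$ eventually, and that
$$
\|J_yu_\e(\cdot,s)-\pi\delta_0\|_*\to0,\qquad\|1-|u_\e(\cdot,s)|^2\|_{L^2}\|A'_\e(\cdot,s)\|_{L^2}\to0 .
$$
We show that $\liminf\big(G_\e(s)-\pi\ln(r/\e)\big)\ge\gamma-C_0r$ for such $s$. We may assume $G_\e(s)\le2\pi\lne$.

On the slice write $A'_\e=\nabla^\perp\zeta_\e+\nabla\theta_\e$ with $\zeta_\e=0$ on $\pa D_r$, and put $\beta_\e:=\|\curl A'_\e\|_{L^2(D_r)}$. Then
$$
\|\nabla\theta_\e\|_{L^2}\le\|A'_\e\|_{L^2},\qquad\|\zeta_\e\|_{H^2}\le C(r)\beta_\e,\qquad|\zeta_\e(0)|\le C_1r\beta_\e,
$$
with $C_1$ absolute. The function $\tilde u_\e:=u_\e e^{-i\theta_\e}$ satisfies
$$
E_\e(\tilde u_\e,D_r)\le2G_\e(s)+\|u_\e\|_{L^4}^2\|\nabla\zeta_\e\|_{L^4}^2\le C(r)\lne .
$$
Moreover $J\tilde u_\e-J_yu_\e=\frac12\curl\big((1-|u_\e|^2)\nabla\theta_\e\big)$ tends to zero in $\|\cdot\|_*$. So (K3) applies to $\tilde u_\e$. The function $\zeta_\e\in H^2\cap H^1_0$ is a $C^{0,1/2}$-limit of compactly supported functions. Hence
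\begin{align*}
G_\e(s)&\ge E_\e(\tilde u_\e,D_r)-2\Big|\int_{D_r}\zeta_\e J\tilde u_\e\Big|+r\beta_\e^2\\
&\ge\pi\ln\frac r\e+\gamma-o(1)-\big(2\pi C_1r+o(1)\big)\beta_\e+r\beta_\e^2 .
\end{align*}
Minimizing in $\beta_\e$ gives the desired bound.

To conclude, apply Fatou's lemma on $I_\e\setminus N_\e$, which is allowed by \eqref{unif}. On $N_\e$ use $G_\e\ge0$ and $|N_\e|\,\lne\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GL}]
Near $\ell_i$ we write $z=y+s\nu_i$, and we identify $\nu_i^\perp$ with $\C$ consistently with the orientation. Fix $r_2>0$ so small that the tubes forming $\cT_{4r_2}(x^*)$ are disjoint, that $|x_i^*|+4r_2<r_0$, and that $x^*$ is the only minimizer of $\cW$ on $\{\max_i|x_i-x_i^*|\le r_2\}$.

Let $\vartheta_i(z)$ be the product of two smooth factors. The first is a function of $y$, equal to $1$ for $|y-x_i^*|\le3r_2$ and to $0$ for $|y-x_i^*|\ge4r_2$. The second is a function of $s$ with integral one and compact support in $(-L_i,L_i)$. Put
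$$
a_i(u):=\frac1\pi\int\vartheta_i\,Ju\cdot\nu_i,\qquad b_i(u):=\frac1\pi\int\vartheta_i\,(y-x_i^*)\,Ju\cdot\nu_i .
$$
Let $\mathcal C_\e$ be the set of pairs $(u,A)\in H^1(\Om_\e;\C)\times\dot H^1_{\dv}$ such that
\begin{equation}\label{Ceps}
\begin{gathered}
|a_i(u)-1|\le\tfrac12\quad\text{and}\quad|b_i(u)|\le r_2\quad\text{for all }i,\\
E_\e\big(u,\Om_\e\setminus\cT_{2r_2}(x^*)\big)+\|\curl A\|_{L^2}^2\le\lne^{1/2}.
\end{gathered}
\end{equation}
Since $Ju=\frac12\curl j(u)$, the functionals $a_i$ and $b_i$ are continuous along weakly convergent sequences. So $\mathcal C_\e$ is sequentially weakly closed. It is non-empty by Step~1 below. By the direct method, $F_\e(\cdot,\cdot,\Om_\e)$ has a minimizer $(u_\e,A_\e)$ on $\mathcal C_\e$. Set
$$
\Delta_\e:=F_\e(u_\e,A_\e,\Om_\e)-\cL(\pi\lne+\gamma).
$$

\step1{upper bound}
Fix $\vphi\in C^\infty(\overline\Om_0)$, a smooth $A\in\dot H^1_{\dv}$ and $\Lambda>0$. Consider
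$$
u(z):=e^{i\vphi(z)}\prod_iv_\Lambda\Big(\frac{P_{\nu_i}z-x_i^*}\e\Big).
$$
Outside $\cT_{\Lambda\e}(x^*)$ we have $|u|=1$ and $j(u)=j_{x^*}+\nabla\vphi$. Also $j(u)\to j_{x^*}+\nabla\vphi$ in $L^1$. Hence $(u,A)\in\mathcal C_\e$ for small $\e$. Adding the energies outside and inside $\cT_{\Lambda\e}(x^*)$, we find
$$
F_\e(u,A,\Om_0)=\mathcal F(x^*,\vphi,A)-\pi\cL\ln(\Lambda\e)+\cL\,E_1(v_\Lambda,D_\Lambda)+o(1).
$$
Fix a small $r>0$. By \eqref{ends}, at each end of the $i$-th line the set $\Om_0\setminus\Om_\e$ contains a coaxial cylinder of radius $r$ and height $(h_{\nu_i}(x_i^*)-Cr)_+/\lne$. There the energy per unit height is at least $\pi\lne-O(1)$. So restricting to $\Om_\e$ lowers the energy by at least $2\pi\sum_ih_{\nu_i}(x_i^*)-Cr-o(1)$. Letting $r\to0$ and $\Lambda\to\infty$, and optimizing in $(\vphi,A)$, we get
\begin{equation}\label{upper}
\limsup_{\e\to0}\Delta_\e\le\cW(x^*).
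\end{equation}

\step2{the vortices are straight}
From here on we argue along subsequences of an arbitrary sequence $\e\to0$. The functions $u_\e$ are bounded in $L^4$, so \eqref{Ceps} gives $\|A_\e u_\e\|_{L^2}\le C\lne^{1/4}$. With \eqref{upper} this yields
\begin{equation}\label{lead}
E_\e(u_\e,\Om_\e)\le(\pi\cL+o(1))\lne .
\end{equation}
Apply (K1) on an exhaustion of $\Om_0$. We get $Ju_\e\to\pi\Gamma$ locally in the flat norm, with $|\Gamma|(\Om_0)\le\cL$. By (K1) and \eqref{Ceps}, $\Gamma$ is supported in $\cT_{2r_2}(x^*)$.

Since $\Gamma$ has no boundary and integer multiplicity, its flux through almost every cross-section of the $i$-th tube is one and the same integer. This integer is $\lim a_i(u_\e)$, so it equals $1$. The mass of $\Gamma$ in this tube is therefore at least $2L_i$, and equality must hold for every $i$. Hence $\Gamma=\nu_i|\Gamma|$ in the tube. Being divergence-free, $\Gamma$ is then independent of $s$. Its slices are positive integer combinations of Dirac masses, with total mass one. Thus
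$$
\Gamma=\Gamma_x,\qquad\text{with }|x_i-x_i^*|=\lim|b_i(u_\e)|\le r_2 .
$$
Applying (K1) in thin cylinders around the lines of $x$ and comparing with \eqref{lead}, we see that $E_\e(u_\e,\Om_\e\setminus\cT_r(x))=o(\lne)$ for every $r>0$.

\step3{lower bound}
Let $r<\min\{1,r_2,\la^2/4\}$. By \eqref{ends}, $\Om_\e$ contains the cylinder
$$
|y-x_i|<r,\qquad|s|<L_i-\frac{h_{\nu_i}(x_i)+Cr}{\lne}.
$$
Testing the flat convergence with fields $\vartheta(y,s)\nu_i$, whose curl has modulus $|\nabla_y\vartheta|$, gives \eqref{slices} in this cylinder; see also \cite[Remark 2]{CJ}. So Lemma~\ref{lm:tube} applies. Summing over $i$, we obtain
\begin{multline}\label{lower}
\int_{\Om_\e\setminus\cT_r(x)}g_\e(u_\e,A_\e)+\pi\cL\ln r+\Big(\frac{\la^2}2-r\Big)\int_{\R^3}|\curl A_\e|^2\\
\le\Delta_\e+2\pi\sum_ih_{\nu_i}(x_i)+Cr+o(1),
\end{multline}
with $C$ independent of $r$. By \eqref{upper}, it follows that
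\begin{equation}\label{bounded}
\|\curl A_\e\|_{L^2}^2+E_\e(u_\e,\Om_\e\setminus\cT_r(x))\le C(r).
\end{equation}
So we may assume that $A_\e\rightharpoonup A$ in $\dot H^1_{\dv}$, and that $u_\e\rightharpoonup u_0$ in $H^1_{loc}(\Om_0\setminus\bigcup_i\ell_i)$, with $|u_0|=1$. Here $\ell_i$ are the lines of $x$.

Put $w:=j(u_0)-j_x$. Since $Ju_\e\to\pi\Gamma_x$, the field $w$ is curl-free away from the lines, and it has zero circulation on almost every circle of radius less than $r_2$ with axis $\ell_i$. By lower semicontinuity in \eqref{lower},
\begin{multline}\label{lower2}
\frac12\int_{\Om_0\setminus\cT_r(x)}|j_x+w-A|^2+\pi\cL\ln r+\Big(\frac{\la^2}2-r\Big)\int_{\R^3}|\curl A|^2\\
\le\liminf\Delta_\e+2\pi\sum_ih_{\nu_i}(x_i)+Cr .
\end{multline}
The vanishing of the circulation means that $j_i\cdot w$ has zero integral over $\Om_0\cap\{r<|y-x_i|<r_2\}$. Hence
$$
\Big|\int_{\Om_0\setminus\cT_r(x)}j_x\cdot w\Big|\le C\|w\|_{L^2(\Om_0\setminus\cT_r(x))}.
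$$
Expanding the square in \eqref{lower2}, we deduce that $\|w\|_{L^2(\Om_0\setminus\cT_r(x))}$ stays bounded as $r\to0$. Thus $w\in L^2(\Om_0)$. Lines have zero capacity in $\R^3$, so $w$ is curl-free in all of $\Om_0$, and $w=\nabla\vphi$ with $\vphi\in H^1(\Om_0)$. Letting $r\to0$ in \eqref{lower2} gives
$$
\cW(x)\le\liminf\Delta_\e .
$$

\step4{conclusion}
By \eqref{upper} and the choice of $r_2$ we must have $x=x^*$. As the initial sequence was arbitrary, $Ju_\e\to\pi\Gamma_{x^*}$ and $\Delta_\e\to\cW(x^*)$ as $\e\to0$. In particular $a_i(u_\e)\to1$ and $b_i(u_\e)\to0$. Together with \eqref{bounded}, this shows that all inequalities in \eqref{Ceps} are strict for small $\e$. Hence $(u_\e,A_\e)$ is a local minimizer in $H^1\times\dot H^1_{\dv}$.

Finally, let $(u,A)$ be close to $(u_\e,A_\e)$ in $H^1\times\dot H^1$. The Helmholtz decomposition gives $A=\tilde A+\nabla\theta$, with $\tilde A\in\dot H^1_{\dv}$ close to $A_\e$ and $\theta$ small in $H^2(\Om_\e)$. The pair $(ue^{-i\theta},\tilde A)$ has the same energy as $(u,A)$ and is still close to $(u_\e,A_\e)$. So local minimality holds in the whole space.
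\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $x^0$ from Proposition~\ref{pr:rigid}, and $f$, $c$, $C_1,\dots,C_{n_0}$ from Proposition~\ref{pr:forces}. Fix $\delta$ so small that Proposition~\ref{pr:forces} and Theorem~\ref{th:london} apply, and that any two non-intersecting lines of $x^0$ are more than $2\delta$ apart. Consider the compact sets
$$
\mathcal K_l:=\{\xi\in C_l:\ |\xi|\le\delta,\ |d_{ij}(\xi)|\ge\la\text{ for all contacts}\},\qquad l=1,\dots,n_0.
$$
They are pairwise disjoint, and $x^0+\xi$ is a disjoint configuration for $\xi\in\mathcal K_l$. With $c_\la$ as in \eqref{london}, define on them the continuous function
$$
\mathcal J(\xi):=\frac{W_\la(x^0+\xi)}{2\pi^2\la^2}-c_\la-U(x^0)-f\cdot\xi .
$$
All the numbers $\cot\alpha_{ij}$ are positive. By \eqref{london} and Proposition~\ref{pr:forces}(i), as $\la\to0$ we have on $\mathcal K_l$
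$$
\mathcal J\ge c\delta^2-o(1)\ \text{ if }|\xi|=\delta,\qquad
\mathcal J\ge\frac{\cot\alpha_{ij}}{3\la}-o(1)\ \text{ if }|d_{ij}(\xi)|=\la .
$$
On the other hand, let $\bar\xi$ be an interior point of $C_l$. Then $\sqrt\la\,\bar\xi\in\mathcal K_l$ for small $\la$, and $\mathcal J(\sqrt\la\,\bar\xi)\to0$. So for every sufficiently small $\la$,
\begin{equation}\label{trap}
\min_{\mathcal K_l}\mathcal J<\min_{\pa\mathcal K_l}\mathcal J\qquad\text{for }l=1,\dots,n_0 .
\end{equation}

Fix such a $\la$. Inequality \eqref{trap} persists if $f$ is replaced by a nearby vector $f'$. The minimum over $\mathcal K_l$ is a concave function of $f'$, and the minimizer is unique wherever this function is differentiable. We can thus choose $f'$, with $|f'-f|\le\delta$, such that each $\mathcal K_l$ contains a unique minimizer $\xi^l$, which is an interior point.

Let $h_\nu$ be $\pi\la^2$ times the functions given by Proposition~\ref{pr:forces}(ii). On $\mathcal K_l$, the function $\cW(x^0+\xi)$ equals $2\pi^2\la^2\mathcal J(\xi)$ plus a constant, with $f'$ in place of $f$. So each $x^0+\xi^l$ is a strict local minimizer of $\cW$. For all small $\e$, Theorem~\ref{th:GL} provides $n_0$ local minimizers in the same domain $\Om_\e$. Their Jacobians converge to different non-zero limits.

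Two gauge equivalent pairs with potentials in $\dot H^1_{\dv}$ differ by a constant phase, so they have the same Jacobian. Hence our minimizers are pairwise inequivalent for small $\e$. Each of them solves
$$
\la^2\curl\curl A_\e=1_{\Om_\e}\operatorname{Im}(\bar u_\e\nabla_{A_\e}u_\e).
$$
If the right-hand side vanished, we would get $A_\e=0$, then $j(u_\e)=0$ and $Ju_\e=0$, which is false for small $\e$. So all of them carry a current.

Finally, $(1-\eta)\cB\subset\Om_\e\subset\cB$ for small $\e$, by (O1). The theorem follows with $\e=\la/\kappa$ and $\Om=\la^{-1}\Om_\e$.
\end{proof}

\section{The role of the exterior field}\label{sec:ext}
Let $\widetilde F$ be the functional \eqref{ener} with the last integral taken over $\Om$ only. For $\widetilde F$, the argument by translations of \cite{CaHo,Ma,JS} does work in three dimensions. We record it because it shows that Theorem~\ref{th:main} is due to the field outside the sample.

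\begin{proposition}
Let $\Om\subset\R^3$ be smooth and uniformly convex. Let $(u,A)\in C^\infty(\overline\Om)$ be a critical point of $\widetilde F$ with non-negative second variation. Then $\nabla_Au=0$ and $\curl A=0$.
\end{proposition}

\begin{proof}
Write $D_k:=\pa_k-iA_k$ and $B:=\curl A$, and sum over repeated indices. The boundary term in the first variation of $\widetilde F$ in the direction $(v,a)$ is $\int_{\pa\Om}\operatorname{Re}(\bar v\,n_jD_ju)+a\cdot(B\times n)$. Hence $n_jD_ju=0$ and $B\times n=0$ on $\pa\Om$.

The pair $Y_k:=(D_ku,B\times e_k)$ is the sum of an infinitesimal translation and an infinitesimal gauge transformation. So it solves the linearized equations in $\Om$. It changes $D_ju$ by $D_kD_ju$, and $B$ by $\pa_kB$. The bilinear form $Q$ of the second variation therefore satisfies
\begin{equation}\label{Qbil}
Q\big(Y_k,(v,a)\big)=\int_{\pa\Om}\operatorname{Re}(\bar v\,n_jD_kD_ju)+a\cdot(\pa_kB\times n).
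\end{equation}
Let $\mathrm{II}>0$ be the second fundamental form. Differentiating $n_jD_ju=0$ tangentially gives
$$
\operatorname{Re}(\overline{D_ku}\,n_jD_kD_ju)=-\mathrm{II}(\nabla_Au,\overline{\nabla_Au}).
$$
Since $\dv B=0$ and $B$ is normal on $\pa\Om$, we also have
$$
(B\times e_k)\cdot(\pa_kB\times n)=B\cdot\pa_nB=-(\operatorname{tr}\mathrm{II})|B|^2 .
$$
Thus
$$
0\le\sum_kQ(Y_k,Y_k)=-\int_{\pa\Om}\Big(\mathrm{II}(\nabla_Au,\overline{\nabla_Au})+(\operatorname{tr}\mathrm{II})|B|^2\Big).
$$
It follows that $X:=(\nabla_Au,B)$ vanishes on $\pa\Om$, and that each $Y_k$ is in the kernel of $Q$.

By \eqref{Qbil}, $n_jD_kD_ju=0$ and $\pa_kB\times n=0$ on $\pa\Om$. There the $D_k$ commute, because $B=0$. Using also $\dv B=0$, we get $\nabla X=0$ on $\pa\Om$. Differentiating the Euler--Lagrange equations gives $|\Delta X|\le C(|X|+|\nabla X|)$ in $\Om$. The extension of $X$ by zero is in $H^2(\R^3)$ and satisfies the same inequality. By unique continuation, $X\equiv0$.
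\end{proof}

\end{document}
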